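# A short proof of attainability for Finn's starting problem in all dimensions n ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi constructed a small stationary Navier–Stokes flow past a body in $\mathbb R^n$, $n\ge3$, with the summability of the Oseen fundamental solution. He proved that the flow started from rest converges to it at a rate determined by that summability. We give a short proof of both theorems, including uniqueness, from the same two linear estimates that he uses. The stationary flow comes from a contraction in $L^1\cap L^n$. The nonstationary flow and all its decay rates come from one Picard iteration, in all dimensions at once.

## 1. Introduction

### The problem

Let $D\subset\mathbb R^n$, $n\ge3$, be an exterior domain with $C^2$ boundary. The body $\mathbb R^n\setminus D$ moves with velocity $-\psi(t)ae_1$, where $a>0$ and
$$\psi\in C^1(\mathbb R),\qquad |\psi|\le1,\qquad \psi=0\ \text{ for }t\le0,\qquad \psi=1\ \text{ for }t\ge1 .$$
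Put $M=\max|\psi'|$. Finn's starting problem [3] asks whether the fluid, initially at rest, converges to a solution of
$$-\Delta U+a\partial_1U+U\cdot\nabla U+\nabla\Pi=0,\quad \operatorname{div}U=0,\quad U|_{\partial D}=-ae_1,\quad U\to0\ \text{ as }|x|\to\infty. \tag{1}$$

All function spaces are over $D$. We write $\|\cdot\|_q$ for the $L^q$ norm and set
$$[v]=\|v\|_\infty+\|\nabla v\|_n .$$
Let $P$ be the Helmholtz projection onto the solenoidal space $L^q_\sigma$. Let $A_a=P(-\Delta+a\partial_1)$ be the Oseen operator, with domain $W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$, and put $T(t)=e^{-tA_a}P$.

Writing the velocity as $\psi U+v$ turns the starting problem into the integral equation
$$v(t)=\int_0^tT(t-s)\Big(h-v\cdot\nabla v-\psi\,(U\cdot\nabla v+v\cdot\nabla U)+(1-\psi)a\,\partial_1v\Big)(s)\,ds,\qquad t\ge0, \tag{2}$$
where
$$h=-\psi'U+\psi(1-\psi)(U+ae_1)\cdot\nabla U .$$
As in [14], with $BC$ meaning bounded and continuous, define
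$$Y=\{v\in BC([0,\infty);L^n_\sigma):\ t^{1/2}v\in BC((0,\infty);L^\infty),\ \ t^{1/2}\nabla v\in BC((0,\infty);L^n)\},$$
$$Y_0=\{v\in Y:\ t^{1/2}[v(t)]\to0\ \text{ as }t\to0\}.$$

### Known results

For $n=3$, the stationary theory is due to Finn, Babenko and Galdi, among others; see [4, Chapter X]. Galdi, Heywood and Shibata [5] solved the three-dimensional starting problem for small $a$. Takahashi [14, Theorems 1.1 and 1.2] treated all $n\ge3$ and improved the rate. His results are as follows.

**(T1)** Let
$$\tfrac{n+1}{n-1}<\alpha_1\le n+1\le\alpha_2<\tfrac{n(n+1)}2,\qquad \tfrac{n+1}n<\beta_1\le\tfrac{n+1}2\le\beta_2<\tfrac{n(n+1)}{n+2}.$$
There are $\delta$ and $C_*$, depending on $n$, $D$ and these exponents, such that for $a^{\frac{n-2}{n+1}}<\delta$ problem (1) has a unique solution with
$$\|U\|_{\alpha_1}+\|U\|_{\alpha_2}\le C_*a^{\frac{n-1}{n+1}},\qquad \|\nabla U\|_{\beta_1}+\|\nabla U\|_{\beta_2}\le C_*a^{\frac n{n+1}}.$$

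**(T2)** Let $\alpha_1=n/(1+\rho_1)$ with $0<\rho_1<\frac{n^2-2n-1}{n+1}$. Under further restrictions on the four exponents, and for small $(M+1)a^{\frac{n-2}{n+1}}$, equation (2) has a solution $v\in Y_0$. It is unique in $Y$, and as $t\to\infty$,
$$\|v(t)\|_q=O\big(t^{-\frac12+\frac n{2q}-\frac{\rho_1}2}\big)\quad(n\le q\le\infty),\qquad \|\nabla v(t)\|_n=O\big(t^{-\frac12-\frac{\rho_1}2}\big).$$

For $n=3$, Takahashi [15] later obtained weighted versions, using the same stepwise improvement of the rate as in [14]. Hishida and Maremonti [7] and Palma [13] treat weak solutions with large initial data for $n=3$, with the slower rate $t^{-1/2}$ in $L^\infty$. I know of no proof of (T1) and (T2) in full other than that of [14].

### Results

Throughout, $C$ denotes a constant depending only on $n$ and $D$. Dependence on an exponent is shown by a subscript.

**Theorem 1.** *There are $a_0,\kappa\in(0,1]$, depending only on $n$ and $D$, such that for $0<a\le a_0$ problem (1) has a solution $U$ with*
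$$\|U\|_\alpha\le C_\alpha a^{\frac{n-1}{n+1}}\quad\big(\tfrac{n+1}{n-1}<\alpha\le\infty\big),\qquad \|\nabla U\|_\beta\le C_\beta a^{\frac n{n+1}}\quad\big(\tfrac{n+1}n<\beta\le n\big). \tag{3}$$
*It is the only weak solution $u$ satisfying*
$$N(u):=a^{\frac2{n+1}}\|u\|_{n+1}+a^{\frac1{n+1}}\|\nabla u\|_{\frac{n+1}2}\le\kappa\,a^{\frac3{n+1}}. \tag{4}$$

**Theorem 2.** *There is $\varepsilon\in(0,a_0]$, depending only on $n$ and $D$, with the following property. If*
$$\lambda:=(M+1)a^{\frac{n-1}{n+1}}<\varepsilon,$$
*then (2) has a solution $v\in Y_0$, and it is the only solution in $Y$. For all $\frac{n+1}{n-1}<p\le n$, $p\le q\le\infty$ and $t\ge0$,*
$$\|v(t)\|_q\le C_p\lambda\,(1+t)^{-\frac n2(\frac1p-\frac1q)},\qquad \|\nabla v(t)\|_n\le C_p\lambda\,(1+t)^{-\frac n{2p}}. \tag{5}$$

The hypothesis of Theorem 2 forces $a\le\lambda<a_0$, so $U$ exists.

These theorems contain (T1) and (T2). Existence in (T1) follows from (3). Any solution obeying the bounds of (T1) has $N(u)\le2C_*a$ by interpolation, so it satisfies (4) once $a^{\frac{n-2}{n+1}}\le\kappa/(2C_*)$. This gives uniqueness in (T1). Next, $(M+1)a^{\frac{n-2}{n+1}}<\varepsilon$ implies $\lambda<\varepsilon$. The rates in (T2) are (5) with $p=n/(1+\rho_1)$, and the range of $\rho_1$ corresponds exactly to $\frac{n+1}{n-1}<p<n$.

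### What is new

The contribution is the proof. It is simpler than that of [14] in three places.

1. **Stationary flow.** In [14], four auxiliary exponents are fitted to the four given ones. Solutions for different exponents are identified through the fundamental solution, the Bogovskiĭ operator and an energy argument. We solve for the force $-U\cdot\nabla U$ in the fixed space $L^1\cap L^n$, and identify solutions by the formula $u=\int_0^\infty T(t)f\,dt$.

2. **Decay.** In [14], existence is followed by a slow decay estimate, a restart inequality and an induction on the rate. The case $n\ge4$ needs a further $L^{q_0}$ estimate and a different induction. We put the final rate into the norm of the existence proof. One estimate, Lemma 4, replaces all these steps.

3. **Uniqueness in $Y$.** In [14], this uses uniqueness in $Y_0$, a solution theory for nonzero data and a compactness argument of Brezis. We use one inequality for the $L^n$ norm of the difference.

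As by-products, $a_0$ and $\varepsilon$ are independent of all exponents, the extra restrictions in (T2) disappear, and (5) includes $q<n$.

Several ingredients are borrowed. Time-weighted iteration is Kato's method [8]. Using Lebesgue exponents on both sides of the critical one in the Duhamel integral follows Chen [1] and Enomoto–Shibata [2]. The dual estimate (10) below is also used in [14]. For the link between steady flows and time integrals of the semigroup, see [6, 16]. Propagating a second norm along a Picard iteration is the familiar persistence argument; see [10].

## 2. Linear tools

Write $q'=q/(q-1)$ and $\langle f,g\rangle=\int_Df\cdot g$. We use the following standard facts for $1<q<\infty$; see [4, Chapter III], [2] and [11, 12].

- $L^q_\sigma$ consists of the solenoidal $L^q$ fields with zero normal trace. The projection $P$ is bounded and symmetric.
- The solenoidal test fields $C^\infty_{0,\sigma}$ are dense in $W_0^{1,q}\cap L^q_\sigma$.
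- $-A_a$ generates an analytic $C_0$-semigroup on $L^q_\sigma$. The operators $P$ and $T(t)$ do not depend on $q$, and the adjoint of $T(t)$ is $T^*(t)=e^{-tA_{-a}}P$.

We also use two published linear theorems, which are the inputs of [14] as well. From now on $0<a\le1$.

**Theorem A** (Galdi [4, Theorem VII.7.1]). *Let $1<q<n/2$ and $\frac1{q_j}=\frac1q-\frac j{n+1}$ for $j=1,2$. For $f\in L^q$, the problem*
$$-\Delta u+a\partial_1u+\nabla\pi=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial D}=0 \tag{6}$$
*has a solution with $\nabla^2u,\nabla\pi\in L^q$ and*
$$a^{\frac2{n+1}}\|u\|_{q_2}+a^{\frac1{n+1}}\|\nabla u\|_{q_1}\le C_q\|f\|_q. \tag{7}$$

**Theorem B** (Kobayashi–Shibata [9], Enomoto–Shibata [2]). *For $1<q<\infty$ and $t>0$,*
$$\begin{aligned}\|T(t)f\|_r&\le C_{q,r}\,t^{-\frac n2(\frac1q-\frac1r)}\|f\|_q&&(q\le r\le\infty),\\ \|\nabla T(t)f\|_r&\le C_{q,r}\,t^{-\frac12-\frac n2(\frac1q-\frac1r)}\|f\|_q&&(q\le r\le n).\end{aligned} \tag{8}$$
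*The same estimates hold for $T^*(t)$.*

For a matrix field $F$, put $(\operatorname{div}F)_j=\sum_i\partial_iF_{ij}$. With $(w\otimes v)_{ij}=w_iv_j$, we have $\operatorname{div}(w\otimes v)=w\cdot\nabla v$ for solenoidal $w$.

For $f,F\in L^q$ with $\operatorname{div}F\in L^n$, Theorem B gives
$$[T(t)f]\le C_q\,t^{-\frac n{2q}}\|f\|_q\qquad(1<q\le n), \tag{9}$$
$$\|T(t)\operatorname{div}F\|_r\le C_{q,r}\,t^{-\frac12-\frac n2(\frac1q-\frac1r)}\|F\|_q\qquad(n'\le q\le r<\infty), \tag{10}$$
$$[T(t)\operatorname{div}F]\le C_q\,t^{-\frac12-\frac n{2q}}\|F\|_q\qquad(n'\le q\le n). \tag{11}$$
Estimate (9) is a special case of (8). For (10), take $\varphi\in C_0^\infty$ and apply the gradient estimate for $T^*$ to
$$\langle T(t)\operatorname{div}F,\varphi\rangle=-\langle F,\nabla T^*(t)\varphi\rangle .$$
The integration by parts is valid because $T^*(t)\varphi\in W_0^{1,\ell}$ for every $1<\ell<\infty$. For (11), write $T(t)=T(t/2)T(t/2)$ and use (9), and (10) with $r=q$.

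Apply the Riesz–Thorin theorem to $T(t)$, $\nabla T(t)$ and $\nabla T^*(t)$ between the exponents $n'$ and $n$. It shows that **the constants in (9), in (10) with $r=q$, and hence in (11), are uniform for $n'\le q\le n$.**

## 3. Proof of Theorem 1

A weak solution of (1) or (6) is a solenoidal field with the prescribed trace that satisfies the equation when tested against $C^\infty_{0,\sigma}$.

**Lemma 3.** *Let $1<q<n/2$ and $f\in L^q$. Every weak solution of (6) with $u\in L^{q_2}$ and $\nabla u\in L^{q_1}$ satisfies*
$$u=\lim_{t\to\infty}\int_0^tT(s)f\,ds$$
*in the sense of distributions. In particular, $u$ is the solution of Theorem A, and that solution does not depend on $q$.*

*Proof.* Let $\varphi\in C_0^\infty$ and $\phi(s)=T^*(s)\varphi$. For $s>0$, the field $\phi(s)$ lies in $W^{2,\ell}\cap W_0^{1,\ell}\cap L^\ell_\sigma$ for every $1<\ell<\infty$. It is an admissible test field, by density and the Sobolev embedding $W_0^{1,q_1'}\subset L^{q'}$. Since $Pu=u$ and $u|_{\partial D}=0$,
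$$\frac d{ds}\langle u,\phi\rangle=\langle u,\Delta\phi+a\partial_1\phi\rangle=-\langle\nabla u,\nabla\phi\rangle-a\langle\partial_1u,\phi\rangle=-\langle f,\phi\rangle .$$
Hence
$$\langle u,\varphi\rangle=\langle u,\phi(t)\rangle+\int_0^t\langle T(s)f,\varphi\rangle\,ds .$$
By (8), $\|\phi(t)\|_{q_2'}\to0$ as $t\to\infty$. ∎

**The linear solution operator.** Let $Z=L^1\cap L^n$, with norm $\|f\|_1+\|f\|_n$. For $f\in Z$, Lemma 3 shows that one solution $Sf$ of (6) satisfies (7) for all $1<q<n/2$. By (9) with $q=n$ and $q=4/3$,
$$[Sf]\le\int_0^\infty[T(t)f]\,dt\le C\|f\|_Z\int_0^\infty\min\{t^{-1/2},t^{-3n/8}\}\,dt\le C\|f\|_Z .$$
Also $Sf(x)\to0$ as $|x|\to\infty$, because $T(t)f\in W^{2,n}$ has this property and the integral converges in $L^\infty$.

As $q\downarrow1$, we have $q_2\downarrow\frac{n+1}{n-1}$ and $q_1\downarrow\frac{n+1}n$. Interpolating between (7) and the last bound therefore gives
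$$a^{\frac2{n+1}}\|Sf\|_\alpha+a^{\frac1{n+1}}\|\nabla Sf\|_\beta\le C_{\alpha,\beta}\|f\|_Z \tag{12}$$
for all $\alpha,\beta$ as in (3).

**Existence.** Fix $\chi\in C_0^\infty(\mathbb R^n)$ equal to $1$ near the body, and let
$$b=\big(-\partial_2(\chi x_2),\ \partial_1(\chi x_2),\ 0,\dots,0\big).$$
This field is solenoidal and equals $-e_1$ on $\partial D$. For $f\in Z$, the field
$$u_f=ab+S(f+a\Delta b-a^2\partial_1b)$$
solves the Oseen system with force $f$ and boundary value $-ae_1$. It obeys (12) with $\|f\|_Z+a$ on the right, and $u_f-u_g=S(f-g)$.

Put $\Psi f=-u_f\cdot\nabla u_f$. Hölder's inequality gives
$$\|u\cdot\nabla w\|_Z\le\|u\|_3\|\nabla w\|_{3/2}+\|u\|_\infty\|\nabla w\|_n ,$$
and all four exponents are allowed in (12) because $n\ge3$. Since $1-\frac3{n+1}=\frac{n-2}{n+1}$, for $\|f\|_Z,\|g\|_Z\le a$ we obtain
$$\|\Psi f\|_Z\le Ca^{\frac{n-2}{n+1}}\,a,\qquad \|\Psi f-\Psi g\|_Z\le Ca^{\frac{n-2}{n+1}}\|f-g\|_Z .$$
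For small $a_0$, the map $\Psi$ is thus a contraction of the ball $\|f\|_Z\le a$. If $f$ is its fixed point, then $U=u_f$ solves (1) and satisfies (3).

**Uniqueness.** Let $u$ be a weak solution of (1) satisfying (4). Then $w=u-U$ is a weak solution of (6) with force $-u\cdot\nabla w-w\cdot\nabla U$. Take $q=\frac{n+1}3\in(1,\frac n2)$, so that $q_1=\frac{n+1}2$ and $q_2=n+1$. Lemma 3, (7) and Hölder's inequality give
$$N(w)\le Ca^{-\frac3{n+1}}\big(N(u)+N(U)\big)N(w).$$
Choose $\kappa\le1$ with $2C\kappa<1$. By (3), $N(U)=O(a)$, so $U$ also satisfies (4) after decreasing $a_0$. Hence $w=0$. ∎

## 4. Proof of Theorem 2

Write $If(t)=\int_0^tT(t-s)f(s)\,ds$. Equation (2) reads $v=\Phi v$, where
$$\Phi v=Ih-I\operatorname{div}Q(v),\qquad Q(v)=v\otimes v+\psi\,(U\otimes v+v\otimes U)-(1-\psi)a\,e_1\otimes v .$$
With $z=v-w$, we have
$$Q(v)-Q(w)=v\otimes z+z\otimes w+\psi\,(U\otimes z+z\otimes U)-(1-\psi)a\,e_1\otimes z. \tag{13}$$

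Fix $m=5/2$, so that $n'<\frac{n+1}{n-1}<m<n$. Estimate (5) for $p=m$ implies (5) for larger $p$. We may therefore assume
$$\tfrac{n+1}{n-1}<p\le m,\qquad\text{and we put}\quad \mu=\tfrac n{2p}\in\big(\tfrac12,\tfrac n2\big).$$

Let $V_p$ be the Banach space of fields $v\in L^n_\sigma$ with finite norm $\|v\|_p+[v]$. Let $E_p$ be the Banach space of continuous maps $v:[0,\infty)\to V_p$ with finite norm
$$\|v\|_{E_p}=\sup_{t\ge0}\Big(\|v(t)\|_p+(1+t)^\mu[v(t)]\Big).$$
Interpolation between $L^p$ and $L^\infty$ gives
$$\|v(t)\|_q\le(1+t)^{-\frac n2(\frac1p-\frac1q)}\|v\|_{E_p}\qquad(p\le q\le\infty). \tag{14}$$
In particular, $E_p\subset E_m\subset Y_0$. Existence and decay will both follow from a fixed point of $\Phi$ with $\|v\|_{E_p}\le C_p\lambda$ for every $p$.

### The main estimate

**Lemma 4.** *Suppose that $F\in C([0,\infty);L^p\cap L^m)$, that $\operatorname{div}F\in C([0,\infty);L^n)$, and that for $s>0$*
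$$\|F(s)\|_p\le R\,s^{-1/2},\qquad \|F(s)\|_m+\|\operatorname{div}F(s)\|_n\le R\,(1+s)^{-\mu}.$$
*Then $I\operatorname{div}F\in E_p$ and $\|I\operatorname{div}F\|_{E_p}\le CR$, with $C$ independent of $p$.*

*Proof.* For $0<s<t$, put $g=T(t-s)\operatorname{div}F(s)$. By (10),
$$\|g\|_p\le CR\,(t-s)^{-1/2}s^{-1/2}.$$
To bound $[g]$, note that one of the numbers $t-s$ and $1+s$ is at least $(1+t)/2$.

If $t-s\ge(1+t)/2$, then (11) with $q=p$ gives
$$[g]\le CR\,(t-s)^{-\frac12-\mu}s^{-1/2}\le CR\,(1+t)^{-\mu}(t-s)^{-1/2}s^{-1/2}.$$

If $1+s\ge(1+t)/2$, then (9) with $q=n$ and (11) with $q=m$ give
$$[g]\le CR\,(1+t)^{-\mu}\,k(t-s),\qquad k(\tau)=\min\{\tau^{-\frac12},\tau^{-\frac12-\frac n{2m}}\}.$$

We have $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$, and $k\in L^1(0,\infty)$ because $m<n$. Integrating in $s$ proves the bound. The constants are independent of $p$, since $p\in[n',n]$ and $2^\mu\le2^{n/2}$.

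For continuity, write
$$I\operatorname{div}F(t)=\int_0^1t\,T(t\theta)\operatorname{div}F(t-t\theta)\,d\theta .$$
By the semigroup law, strong continuity, (9) and (10), the integrand is continuous in $t>0$ with values in $V_p$. Its $V_p$ norm is $O(t^{1/2}\theta^{-1/2})$ for bounded $t$. Dominated convergence gives continuity on $[0,\infty)$. ∎

### Existence and decay

**The terms of (13).** Let $z\in E_p$. Let $y$ be either $\psi U$ or an element of $E_m$, and put
$$B(y)=\sup_{s\ge0}\big(\|y(s)\|_m+[y(s)]\big).$$
For $F=y\otimes z$ or $F=z\otimes y$, Hölder's inequality and (14) give
$$\|F(s)\|_p\le\|y(s)\|_n\|z(s)\|_{\frac{np}{n-p}}\le B(y)\|z\|_{E_p}(1+s)^{-1/2},$$
$$\|F(s)\|_m+\|\operatorname{div}F(s)\|_n\le B(y)\,[z(s)]\le B(y)\|z\|_{E_p}(1+s)^{-\mu}.$$
So Lemma 4 applies with $R=B(y)\|z\|_{E_p}$. Here $B(y)\le\|y\|_{E_m}$ for $y\in E_m$, and $B(\psi U)\le C\lambda$ by (3).

The remaining term $(1-\psi)a\,e_1\otimes z$ vanishes for $s\ge1$. Lemma 4 therefore applies to it with $R=Ca\|z\|_{E_p}$. Altogether,
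$$\|\Phi v-\Phi w\|_{E_p}\le K\big(\lambda+\|v\|_{E_m}+\|w\|_{E_m}\big)\|v-w\|_{E_p}\qquad(v,w\in E_p), \tag{15}$$
where $K$ depends only on $n$ and $D$.

**The forcing.** The function $h$ is continuous with values in $L^p\cap L^n$ and vanishes for $s\ge1$. By (3), $\|h(s)\|_p+\|h(s)\|_n\le C_p\lambda$. Thus (8) gives $\|Ih(t)\|_p\le C_p\lambda$. Estimate (9), with $q=n$ and $q=p$ respectively, gives
$$[Ih(t)]\le C_p\lambda\,t^{1/2}\quad(t\le2),\qquad [Ih(t)]\le C_p\lambda\,(t-1)^{-\mu}\quad(t\ge2).$$
Continuity of $Ih$ follows as in Lemma 4. Hence $\Phi0=Ih\in E_p$, and
$$\|\Phi0\|_{E_p}\le H_p\lambda, \tag{16}$$
where $H_p$ depends only on $n$, $D$ and $p$.

**The iteration.** Choose $\varepsilon\in(0,a_0]$ with $K(1+4H_m)\varepsilon\le\frac12$. Let $v_0=0$ and $v_{j+1}=\Phi v_j$. Each $v_j$ lies in every $E_p$.

If $\|v_j\|_{E_m}\le2H_m\lambda$, then (15) and (16) with $p=m$ give
$$\|v_{j+1}\|_{E_m}\le H_m\lambda+\tfrac12\|v_j\|_{E_m}\le2H_m\lambda .$$
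So this bound holds for all $j$. Along the iteration, the factor in (15) is therefore at most $\frac12$ for every $p$, and
$$\|v_{j+1}-v_j\|_{E_p}\le2^{-j}H_p\lambda .$$
Thus $v_j$ converges in every $E_p$ to one solution $v$ of (2), with $\|v\|_{E_p}\le2H_p\lambda$. It lies in $Y_0$, and (14) gives (5).

### Uniqueness in $Y$

Let $w\in Y$ solve (2), and put
$$z=v-w,\qquad \omega(t)=\max_{0\le s\le t}\|z(s)\|_n .$$
The function $\omega$ is continuous and nondecreasing, and $\omega(0)=0$. Below, $L$ denotes constants that may depend on $v$, $w$ and $U$, but not on time.

Since $v$ and $U$ are bounded, (13) shows that
$$Q(v)-Q(w)=G-z\otimes z\qquad\text{with}\quad |G|\le L|z|.$$
Since $z\in Y$,
$$\|z(s)\otimes z(s)\|_{2n/3}\le\|z(s)\|_n^{3/2}\|z(s)\|_\infty^{1/2}\le L\,s^{-1/4}\omega(s)^{3/2}.$$

Suppose $\omega(t_0)=0$. Apply (10) with $r=n$, taking $q=n$ for $G$ and $q=2n/3\ge n'$ for $z\otimes z$. For $t>t_0$ this gives
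$$\|z(t)\|_n\le L\,\omega(t)\int_{t_0}^t(t-s)^{-1/2}ds+L\,\omega(t)^{3/2}\int_0^t(t-s)^{-3/4}s^{-1/4}ds .$$
The last integral is a finite constant independent of $t$. Therefore
$$\omega(t)\le L\big((t-t_0)^{1/2}+\omega(t)^{1/2}\big)\,\omega(t).$$
The bracket tends to $0$ as $t\downarrow t_0$, so $\omega$ vanishes slightly beyond $t_0$. The zero set of $\omega$ is thus nonempty, closed and open in $[0,\infty)$. Hence $w=v$. ∎
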